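\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\lcm{\operatorname{lcm}}
\newcommand\eps{\varepsilon}
\newcommand\co[1]{\langle #1\rangle}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{The number of Erd\H{o}s covering systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finitely many arithmetic progressions form a minimal covering system if they cover the integers and none of them can be omitted. Answering a question of Erd\H{o}s, Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba found an asymptotic formula for the logarithm of the number of such systems of size $n$. Their upper bound rests on an intricate structural theorem.

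We give a short proof of their formula. The structure that it needs comes from ordering the prime factors of the least common multiple greedily, and is established by a single union bound.
\end{abstract}

\maketitle

\section{Introduction}

Finitely many arithmetic progressions $a \pmod D$ form a \emph{covering system} if every integer lies in at least one of them, and the system is \emph{minimal} if this fails once any progression is removed. The subject goes back to a 1950 paper of Erd\H{o}s~\cite{E50}. Its best-known problem was settled by Hough~\cite{H}, who bounded the least modulus of a covering system with distinct moduli; see~\cite{Bal,BBMST1} for later developments.

Erd\H{o}s~\cite{E52} showed in 1952 that the number $c(n)$ of minimal covering systems with $n$ members is finite, and raised the problem of estimating it. A theorem of Simpson~\cite{Simp} gives $\log c(n) = O(n^2)$. The asymptotic value of $\log c(n)$ was found by Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{BBMST}, and our purpose is to give a simpler proof of their result.

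\begin{theorem}[\cite{BBMST}]\label{thm:main}
As $n \to \infty$,
\[
c(n) = \exp\left( \left( \frac{4\sqrt{\tau}}{3} + o(1) \right) \frac{n^{3/2}}{(\log n)^{1/2}} \right),
\qquad \text{where} \qquad
\tau = \sum_{t=1}^\infty \left( \log \frac{t+1}{t} \right)^2 .
\]
\end{theorem}

Here is where the formula comes from. Let $d(M)$ be the number of divisors of $M$, and let $\Gamma(M)$ be the sum of $p-1$ over the prime factors $p$ of $M$, counted with multiplicity. The largest value of $\log d(M)$ subject to $\Gamma(M) \le i$ is about $2\sqrt{\tau i/\log i}$. We shall see that the members of any minimal covering system can be listed so that, apart from factors of negligible effect, the $i$th modulus divides a number $M$ with $\Gamma(M) \le i + o(n)$. There are few choices for these numbers $M$, and few choices for the residues, so the exponent in Theorem~\ref{thm:main} is the sum of $2\sqrt{\tau i/\log i}$ over $2 \le i \le n$.

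The only earlier proof that we know of is the one in~\cite{BBMST}. It builds a tree of subcovers, applies the Lov\'asz Local Lemma at its vertices, and extracts a `generalized frame' by a depth-first search. It then counts separately the frames, the progressions outside the frame, and two classes of exceptional systems. We replace these steps by Theorem~\ref{thm:order}, which has a three-paragraph proof and applies to every minimal covering system, and by one count. Two observations make this possible. First, we never pass to a subcover: the minimality of the original system provides a fresh uncovered residue class at each step, so no tree is needed. Second, we can afford to lose $\sqrt n$ progressions for each prime, and with that much room a union bound does the work of the local lemma.

Several ideas are retained from~\cite{BBMST}: the use of digits as coordinates, the choice of a random point in a box from which some values have been deleted, and the plan of counting moduli before residues. The construction for the lower bound is also theirs, although here one calculation serves for both bounds. No result of~\cite{BBMST} is assumed. The only outside results that we need are the prime number theorem and Hall's marriage theorem.

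Section~\ref{sec:structure} contains the structural result and Section~\ref{sec:divisor} two estimates for the divisor function. The lower and upper bounds are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}, and Appendix~\ref{app:Simpson} recalls a short proof of Simpson's theorem. Appendix~\ref{app:frames}, which plays no part in the proof of Theorem~\ref{thm:main}, shows that the greedy method also gives a short proof of the structural theorem of~\cite{BBMST}.

\section{The structure of minimal coverings}\label{sec:structure}

Write $\co{N}$ for the set of prime powers $p^t$, with $t \ge 1$, that divide $N$, and call these the \emph{coordinates} of $N$. The value of an integer $z$ at the coordinate $u = p^t$ is the coefficient of $p^{t-1}$ when the residue of $z$ modulo $p^t$ is written in base $p$; it lies in $S_u := \{0,\ldots,p-1\}$. By the Chinese Remainder Theorem, this identifies $\Z/N\Z$ with the box $\prod_{u \in \co{N}} S_u$. The progressions with a given modulus $D \mid N$ are exactly the sets obtained by fixing the values at the coordinates in $\co{D}$. We write $\lcm(\cA)$ for the least common multiple of the moduli of a family $\cA$, and $[k]$ for $\{1,\ldots,k\}$.

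\begin{definition}
Let $N = q_1 \cdots q_k$ be a product of primes, not necessarily distinct, taken in a given order, and set $M_j := q_1 \cdots q_j$ for $0 \le j \le k$. The \emph{level} of a divisor $D$ of $N$ is the least $j$ such that $D \mid M_j$. The level of a progression is the level of its modulus.
\end{definition}

The following theorem is the main new step.

\begin{theorem}\label{thm:order}
Let $\cA$ be a minimal covering system of size $n$. Then $\lcm(\cA)$ can be written as a product of primes $q_1 \cdots q_k$ in such an order that, for each $j \in [k]$, at least $q_j - \sqrt n$ members of $\cA$ have level $j$.
\end{theorem}

\begin{proof}
Set $N := \lcm(\cA)$. We choose the primes one at a time. Suppose that the product of those chosen so far is a proper divisor $M$ of $N$. For each prime $p \mid N/M$, let $\cA_p$ consist of the members of $\cA$ whose modulus divides $Mp$ but not $M$. If $|\cA_p| \ge p - \sqrt n$ for some $p$, then we choose $p$ next. So suppose, for a contradiction, that $p - |\cA_p| > \sqrt n$ for every prime $p \mid N/M$.

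Since $M \ne N$, the members whose modulus divides $M$ form a proper subfamily of $\cA$. By minimality, we can assign values to the coordinates in $\co{M}$ so as to avoid all of them. Next, for each $p \mid N/M$, the members of $\cA_p$ all fix the single coordinate $u \in \co{Mp} \setminus \co{M}$; delete from $S_u$ the values that they take there. Every coordinate in $\co{N} \setminus \co{M}$ still has more than $\sqrt n$ values available. Choose one of them uniformly at random, independently for each such coordinate.

The resulting point lies in no member whose modulus divides $M$, and in no member of any $\cA_p$. Every other member of $\cA$ fixes at least two coordinates outside $\co{M}$, and so contains the point with probability less than $1/n$. Hence the point is uncovered with positive probability, which is impossible.
\end{proof}

Theorem~\ref{thm:order} says nothing about the primes below $\sqrt n$. To control these we use the following classical inequality, which is proved in Appendix~\ref{app:Simpson}.

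\begin{theorem}[Simpson~\cite{Simp}]\label{thm:Simpson}
Every minimal covering system $\cA$ satisfies $\Gamma(\lcm(\cA)) < |\cA|$.
\end{theorem}

\section{Two lemmas on the divisor function}\label{sec:divisor}

The first lemma is the source of the constant $\tau$. Its two parts correspond to Lemmas~6.3 and~5.5 of~\cite{BBMST}; a close relative is~\cite[Lemma~3.3]{BEFS}. We prove them together, using the device behind Ramanujan's superior highly composite numbers~\cite{Ram}.

\begin{lemma}\label{lem:divisors}
The following hold as $m \to \infty$.
\begin{itemize}
\item[$(a)$] If\/ $\Gamma(M) \le m$, then $\log d(M) \le \big( 2\sqrt\tau + o(1) \big) \sqrt{m/\log m}$.
\item[$(b)$] There are positive integers $K_1 \mid K_2 \mid \cdots$ such that $\Gamma(K_m) \le m$ for every $m \in \N$, and $\log d(K_m) = \big( 2\sqrt\tau + o(1) \big) \sqrt{m/\log m}$.
\end{itemize}
\end{lemma}

\begin{proof}
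Set $\ell_t := \log \frac{t+1}{t}$. Since $\ell_t$ decreases to zero, for each $x \in \N$ there is an integer $N_x$ with
\[
\co{N_x} = \big\{ p^t : p - 1 \le x \ell_t \big\},
\]
and we have $1 = N_1 \mid N_2 \mid \cdots$. The quantity
\[
x \log d(M) - \Gamma(M) = \sum_{p^t \in \co{M}} \big( x\ell_t - (p-1) \big)
\]
is maximized by $M = N_x$, which collects exactly the non-negative terms. Therefore
\begin{equation}\label{eq:extremal}
\Gamma(M) \le \Gamma(N_x) \quad \Longrightarrow \quad d(M) \le d(N_x).
\end{equation}

The prime number theorem gives $\pi(y) \sim y/\log y$ and $\sum_{p \le y} (p-1) \sim y^2/(2\log y)$, and hence
\begin{equation}\label{eq:pnt}
\log d(N_x) = \sum_{t \ge 1} \ell_t \, \pi(1 + x\ell_t) \sim \frac{\tau x}{\log x},
\qquad
\Gamma(N_x) = \sum_{t \ge 1} \, \sum_{p \le 1 + x\ell_t} (p-1) \sim \frac{\tau x^2}{2\log x}.
\end{equation}
Indeed, $\log(x\ell_t) \sim \log x$ uniformly for $t \le (\log x)^2$. The larger values of $t$ contribute only $O\big(x/(\log x)^2\big)$ and $O\big(x^2/(\log x)^2\big)$ respectively, because $\ell_t \le 1/t$ and $\pi(1+y) \le y$.

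Given a real number $m \ge 1$, choose $x$ with $\Gamma(N_x) \le m < \Gamma(N_{x+1})$. By~\eqref{eq:pnt}, we have $m \sim \tau x^2/(2\log x)$ and $\log m \sim 2\log x$, so
\[
\log d(N_x) \sim \log d(N_{x+1}) \sim \frac{\tau x}{\log x} \sim 2\sqrt{\frac{\tau m}{\log m}} .
\]
Part~$(a)$ now follows from~\eqref{eq:extremal}, applied with $x+1$, and part~$(b)$ by taking $K_m := N_x$.
\end{proof}

The second lemma shows that the primes up to a little beyond $\sqrt n$ have a negligible effect. It is a standard use of the AM--GM inequality (compare~\cite[Lemma~3.2]{BEFS}). Set
\[
P := \big\lceil \sqrt n \, (\log n)^{1/4} \big\rceil .
\]

\begin{lemma}\label{lem:small}
If\/ $\Gamma(M) \le n$ and no prime factor of $M$ exceeds $P$, then $\log d(M) = o\big( \sqrt{n/\log n} \big)$ as $n \to \infty$, uniformly in $M$.
\end{lemma}

\begin{proof}
Let $p_1 < \cdots < p_r$ be the primes up to $P$, so that $r \sim 2\sqrt n \, (\log n)^{-3/4}$, and write $M = \prod_i p_i^{\gamma_i}$ with $\gamma_i \ge 0$. As $i \le p_i - 1$, we have $\sum_i i(\gamma_i + 1) \le n + r^2 \le 2n$ for large $n$. Thus
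\[
(r/e)^r \, d(M) \le r! \, d(M) = \prod_{i=1}^r i(\gamma_i + 1) \le (2n/r)^r,
\]
and so $\log d(M) \le r \log(2en/r^2) = O(r \log\log n) = o\big( \sqrt{n/\log n} \big)$.
\end{proof}

\section{Frames and the lower bound}\label{sec:lower}

The systems constructed in this section come from the arithmetic frames of~\cite[Section~5]{BBMST}.

\begin{prop}\label{prop:lower}
As $n \to \infty$, we have $\log c(n) \ge \big( \frac{4\sqrt\tau}{3} + o(1) \big) n^{3/2} (\log n)^{-1/2}$.
\end{prop}

\begin{proof}
Multiply $K_{n-1}$ by a power of $2$ to obtain an integer $N$ with $\Gamma(N) = n-1$. Order its prime factors $q_1,\ldots,q_k$ so that $K_1,\ldots,K_{n-1}$ all occur among the partial products $M_j$. Let $u_j$ be the single element of $\co{M_j} \setminus \co{M_{j-1}}$, so that a divisor $D$ of $N$ has level $j$ exactly when $u_j \in \co{D} \subseteq \{u_1,\ldots,u_j\}$.

There are $n-1$ pairs $(j,a)$ with $j \in [k]$ and $a \in [q_j - 1]$. For each of them, let $z_{j,a}$ be the point with value $a$ at $u_j$ and value $0$ elsewhere. Choose any divisor $D$ of level $j$, and let $A_{j,a}$ be the progression $z_{j,a} \pmod D$. These progressions, together with $0 \pmod N$, cover $\Z$: a point whose first non-zero value is $a$, at the coordinate $u_j$, lies in $A_{j,a}$. Moreover, $z_{j,a}$ is covered only by $A_{j,a}$, and $0$ only by $0 \pmod N$. So the system is minimal and has size $n$, and different choices of the divisors give different systems.

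If $u_j = p^t$, then $t < n$, and the number of divisors of level $j$ is $d(M_j)/(t+1) \ge d(M_j)/n$. If $(j,a)$ is the $m$th pair in lexicographic order, then $\Gamma(M_j) \ge m \ge \Gamma(K_m)$, and so $K_m \mid M_j$, since both are partial products. By Lemma~\ref{lem:divisors}$(b)$, it follows that
\[
\log c(n) \ge \sum_{m=1}^{n-1} \log \frac{d(K_m)}{n} = \left( \frac{4\sqrt\tau}{3} + o(1) \right) \frac{n^{3/2}}{(\log n)^{1/2}} . \qedhere
\]
\end{proof}

\begin{remark}
As noted in~\cite{BBMST}, the lower bound, and hence Theorem~\ref{thm:main}, also holds for systems with distinct moduli. To check this, observe that if a prime $p$ divides $N_x$, then $p - 1 \le x \log 2 \le x(p-1)\ell_{p-1}$, and so $2^{p-1} \mid N_x$. List the factors $2$ first on the way to each successive $K_m$. Then there are at least $q_j$ divisors of level $j$ whenever $q_j$ is odd, and also when $j = k$, provided $n$ is large enough that $3 \mid N$. At each choice, forbid $N$ and the moduli already used. This removes at most $q_j - 1$ options, and none if $q_j = 2$ and $j < k$. A proportion at least $1/q_j \ge 1/n$ of the options survives, so the count falls by a factor of at most $n^n$.
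\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:upper}

It remains to prove the upper bound. We first dispose of the residues, by means of a slightly sharper form of~\cite[Lemma~6.2]{BBMST}.

\begin{lemma}\label{lem:residues}
At most $n!$ minimal covering systems have a given multiset of $n$ moduli.
\end{lemma}

\begin{proof}
List the members of such a system as follows. For $i = 1,\ldots,n$, let $z_i$ be the least positive integer outside $A_1 \cup \cdots \cup A_{i-1}$, which exists by minimality and periodicity, and let $A_i$ be a member containing $z_i$. The sequence of moduli of $A_1,\ldots,A_n$ determines $z_1, A_1, z_2, A_2, \ldots$ in turn, and there are at most $n!$ such sequences.
\end{proof}

Now let $\cA$ be a minimal covering system of size $n \ge 2$, and fix an order $q_1,\ldots,q_k$ as in Theorem~\ref{thm:order}. Let $j_1 \le \cdots \le j_n$ be the levels of the members of $\cA$; these are positive, since no modulus equals $1$. We call $(q_1,\ldots,q_k;\, j_1,\ldots,j_n)$ the \emph{type} of $\cA$. Given the type, there are at most $d(M_{j_i})$ choices for the $i$th modulus.

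\begin{lemma}\label{lem:moduli}
Uniformly over the types of minimal covering systems of size $n$,
\[
\sum_{i=1}^n \log d(M_{j_i}) \le \left( \frac{4\sqrt\tau}{3} + o(1) \right) \frac{n^{3/2}}{(\log n)^{1/2}} .
\]
\end{lemma}

\begin{proof}
Fix $i \in [n]$ and write $M_{j_i - 1} = UV$, where the prime factors of $U$ are at most $P$ and those of $V$ exceed $P$. By Simpson's theorem, $\Gamma(U) + \Gamma(V) < n$; in particular, $V$ has at most $n/P$ prime factors, counted with multiplicity. Fewer than $i$ members have level less than $j_i$. Summing the bound of Theorem~\ref{thm:order} over the prime factors of $V$ therefore gives
\[
\Gamma(V) \le i + \frac{n}{P} \cdot \sqrt n \le i + \eta n, \qquad \text{where} \quad \eta := (\log n)^{-1/4}.
\]
Now $d(M_{j_i}) \le 2 \, d(U) \, d(V)$, and $\log(i + \eta n) \sim \log n$. Applying Lemma~\ref{lem:divisors}$(a)$ to $V$ and Lemma~\ref{lem:small} to $U$, we obtain
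\[
\log d(M_{j_i}) \le 2\sqrt{\frac{\tau (i + \eta n)}{\log n}} + o\left( \sqrt{\frac{n}{\log n}} \right),
\]
uniformly in $i$. The lemma follows, since $\sum_{i=1}^n \sqrt{i + \eta n} = \big( \frac23 + o(1) \big) n^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Simpson's theorem, every type has $k < n$ and $q_j \le n$ for all $j$, so there are at most $n^{2n}$ types. Choosing first the type, then the moduli, and then the residues, we deduce from Lemmas~\ref{lem:moduli} and~\ref{lem:residues} that
\[
c(n) \le n^{2n} \cdot \exp\left( \left( \frac{4\sqrt\tau}{3} + o(1) \right) \frac{n^{3/2}}{(\log n)^{1/2}} \right) \cdot n! .
\]
The first and last factors are $e^{O(n \log n)}$ and are absorbed by the error term. Proposition~\ref{prop:lower} supplies the matching lower bound.
\end{proof}

\appendix

\section{Proof of Simpson's theorem}\label{app:Simpson}

The argument below is the well-known matching proof of Tarsi's lemma on minimal unsatisfiable formulas; see Aharoni and Linial~\cite{AL}, and Kullmann~\cite{Kul} for variables with more than two values.

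\begin{proof}[Proof of Theorem~\ref{thm:Simpson}]
For $\cB \subseteq \cA$, let $F(\cB) := \co{\lcm(\cB)}$ be the set of coordinates fixed by some member of $\cB$, and set
\[
g(\cB) := |\cB| - \Gamma(\lcm(\cB)) = |\cB| - \sum_{u \in F(\cB)} \big( |S_u| - 1 \big).
\]
Suppose that $g(\cA) \le 0 = g(\emptyset)$. Then $g$ attains its maximum at some $\cB \ne \cA$. For every $\cC \subseteq \cA \setminus \cB$, the inequality $g(\cB \cup \cC) \le g(\cB)$ reads
\[
|\cC| \le \sum_{u \in F(\cC) \setminus F(\cB)} \big( |S_u| - 1 \big).
\]
By Hall's theorem, we can therefore assign each member of $\cA \setminus \cB$ to a coordinate $u \notin F(\cB)$ that it fixes, with at most $|S_u| - 1$ members assigned to each $u$. By minimality, some choice of values on $F(\cB)$ avoids every member of $\cB$. Give each remaining coordinate a value that avoids all the members assigned to it. The resulting point is not covered by $\cA$, a contradiction.
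\end{proof}

\section{Generalized frames without exploration trees}\label{app:frames}

This appendix is not needed for Theorem~\ref{thm:main}. Let $S_1,\ldots,S_k$ be finite sets of size at least two, and write $S_I := \prod_{i \in I} S_i$ for $I \subseteq [k]$. Following~\cite{BBMST}, a \emph{hyperplane} $H$ in $S_{[k]}$ is a set obtained by fixing the values at some set $F(H) \subseteq [k]$ of coordinates. Put $W := \sum_{i} (|S_i| - 1)$.

\begin{theorem}\label{thm:frames}
Let $C > 0$ and $0 < \eps < 1$, and set $\delta := \big( \eps^2/(50C) \big)^{2\log_2(2/\eps)}$. Let $\cA$ be a minimal cover of $S_{[k]}$ by at most $CW$ hyperplanes, in which each coordinate is fixed by some member. Then, after reordering the coordinates, there are families $\cF_i \subseteq \cA$ and points $x^{(i)} \in S_{[i-1]}$ such that $|\cF_i| \le |S_i| - 1$, $\sum_i |\cF_i| \ge (1 - 2\eps) W$, and every $H \in \cF_i$ satisfies
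\[
i \in F(H), \qquad H \text{ meets } \{x^{(i)}\} \times S_i \times \cdots \times S_k, \qquad \prod_{j \in F(H),\, j > i} |S_j| < 1/\delta.
\]
\end{theorem}

If $i < j$ and $|S_j| \ge 1/\delta$, then these conditions force $\cF_i \cap \cF_j = \emptyset$. Thus $(\cF_1,\ldots,\cF_k)$ is a $\delta$-generalized frame in the sense of~\cite[Definition~2.2]{BBMST}, with $I(i) = \{i+1,\ldots,k\}$, and we recover~\cite[Theorem~2.3]{BBMST}. The two cases in the proof, the use of the local lemma and the final geometric sum are all taken from that paper. What is new is that a greedy ordering replaces the tree and the depth-first search. We use a standard form of the local lemma, with its usual inductive proof.

\begin{lemma}\label{lem:local}
Suppose that a non-empty finite box $\prod_{i \in U} R_i$, with uniform probability measure $\mu$, is covered by a family of hyperplanes, each fixing at least one coordinate. Then for some $i \in U$,
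\[
\sum_{H :\, i \in F(H)} (5/4)^{|F(H)| - 1} \mu(H) > 1/5.
\]
\end{lemma}

\begin{proof}
Suppose not. For $J \subseteq U$, let $Z(J)$ be the probability that a random point avoids every $H$ in the family with $F(H) \subseteq J$, so that $Z(\emptyset) = 1$. We claim that $Z(J) \ge \frac45 Z(J \setminus \{i\})$ whenever $i \in J$. Indeed, by independence and by induction on $|J|$,
\begin{align*}
Z(J \setminus \{i\}) - Z(J) &\le \sum_{H :\, i \in F(H) \subseteq J} \mu(H) \, Z(J \setminus F(H)) \\
&\le \sum_{H :\, i \in F(H) \subseteq J} \mu(H) \, (5/4)^{|F(H)| - 1} Z(J \setminus \{i\}) \le \tfrac15 Z(J \setminus \{i\}).
\end{align*}
Hence $Z(U) > 0$, which contradicts the assumption that the box is covered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frames}]
We place the coordinates in order, one at a time. Let $I$ be the set of those already placed, and suppose that $U := [k] \setminus I$ is non-empty. By minimality, some $x \in S_I$ avoids all the members with $F(H) \subseteq I$. Write $f(H) := |F(H) \cap U|$. Call $H \in \cA$ \emph{useful for} $i \in U$ if it meets $\{x\} \times S_U$, fixes $i$, and satisfies $\prod_{j \in F(H) \cap U,\, j \ne i} |S_j| < 1/\delta$.

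If at least $(1-\eps)(|S_i| - 1)$ members are useful for some $i \in U$, then place $i$ next, set $x^{(i)} := x$, and let $\cF_i$ consist of $\lceil (1-\eps)(|S_i| - 1) \rceil$ of them.

Otherwise, for each $i \in U$, delete from $S_i$ the values taken by the members useful for $i$. This leaves a set $R_i$ with $|R_i| > 1 + \eps(|S_i| - 1)$. In particular $|R_i| \ge \max\{2, \eps|S_i|\}$, and hence $|R_i| \ge |S_i|^\alpha$, where $\alpha := 1/\log_2(2/\eps)$. Let $\cB$ consist of the members that meet the box $\{x\} \times \prod_{i \in U} R_i$. They cover this box, each has $f(H) \ge 1$, and none is useful for any coordinate. So if $H \in \cB$ and $i \in F(H) \cap U$, then the measure of $H$ in the box is
\[
\prod_{j \in F(H) \cap U} \frac{1}{|R_j|} \le \frac{\min\{ \delta^\alpha, 2^{1 - f(H)} \}}{\eps |S_i|} \le \frac{\delta^{\alpha/2} \, 2^{(1 - f(H))/2}}{\eps |S_i|} = \frac{\eps \, 2^{(1 - f(H))/2}}{50 C |S_i|}.
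\]
Since $5/(4\sqrt2) < 9/10$, Lemma~\ref{lem:local} provides $i \in U$ with
\begin{equation}\label{eq:bad}
|S_i| \le \frac{\eps}{10C} \sum_{H \in \cA :\, i \in F(H)} (9/10)^{f(H) - 1}.
\end{equation}
Place this $i$ next, set $x^{(i)} := x$ and $\cF_i := \emptyset$, and call $i$ \emph{bad}.

The number $f(H)$ drops by one whenever a coordinate in $F(H)$ is placed. So each $H \in \cA$ contributes at most $\sum_{s \ge 0} (9/10)^s = 10$ in total to the sums in~\eqref{eq:bad}. It follows that $\sum_{i \text{ bad}} |S_i| \le \eps |\cA|/C \le \eps W$, and therefore $\sum_i |\cF_i| \ge (1-\eps)^2 W \ge (1 - 2\eps) W$.
\end{proof}

\end{document}
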